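\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hei}{\mathbf{Hei}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Compact conformal quotients of plane waves]{Compact conformal quotients of Cahen-Wallach spaces and plane waves}
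\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact manifolds that are locally conformal to a conformally curved Cahen-Wallach space or, more generally, to plane waves with nowhere vanishing Weyl tensor. We show that each of them is a quotient either of a whole plane wave or of the complement of a null geodesic, and that its conformal group is inessential. Together with a theorem of Leistner, Mehidi and Zeghib, this proves the Lorentzian Lichnerowicz conjecture for all locally conformally homogeneous manifolds. We also show that a conformally curved Cahen-Wallach space has a non-isometric compact conformal quotient if and only if it is of real type and satisfies an explicit arithmetic condition.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{plane wave} is a Lorentzian manifold whose metric is locally of the form
\begin{equation}\label{metric}
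g_S=2\,\d t\,\d v+\la x,S(t)x\ra\,\d t^2+|\d x|^2,\qquad (t,x,v)\in\R\times\R^n\times\R,
\end{equation}
where $S(t)$ is a symmetric matrix depending smoothly on $t$. When $S$ is constant and invertible, $(\R^{n+2},g_S)$ is a \emph{Cahen-Wallach space}. These spaces and the spaces of constant curvature exhaust the simply connected indecomposable Lorentzian symmetric spaces \cite{CW}. A Cahen-Wallach space is of \emph{real}, \emph{imaginary} or \emph{mixed type} according to whether $S$ is positive definite, negative definite or indefinite. It is \emph{conformally curved} when $S$ is not a scalar matrix.

Compact isometric quotients of Cahen-Wallach spaces were classified by Kath and Olbrich \cite{KO}. Leistner and Teisseire \cite{LT} took up the conformal version of the problem. They proved that on a conformally curved space of imaginary type, a properly discontinuous cocompact group of conformal transformations consists of isometries, and they left the other two types open. Mehidi \cite{Me} then studied such groups for all homogeneous plane waves. She showed that non-isometric ones exist, and she described their structure. Our first result decides the question for every conformally curved Cahen-Wallach space.

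\begin{theorem}\label{thmA}
A conformally curved Cahen-Wallach space $(\R^{n+2},g_S)$ admits a properly discontinuous cocompact group of conformal transformations that is not contained in the isometries if and only if the following two conditions hold:
\begin{enumerate}
\item $S$ is positive definite;
\item there is a monic polynomial $f$ of degree $n+1$ with integer coefficients and $f(0)=\pm1$, whose roots can be labelled $\mu_0,\dots,\mu_n$ so that $\mu_0\in\R\setminus\{\pm1\}$ and the eigenvalues of $S$ are, up to a common positive factor,
\[
\big(\log|\mu_i|-\tfrac12\log|\mu_0|\big)^2,\qquad i=1,\dots,n .
\]
\end{enumerate}
In particular, for imaginary and for mixed type all such groups consist of isometries.
\end{theorem}

A compact manifold that is locally conformal to $g_S$ need not be a quotient of the whole space. Indeed, the complement of the null geodesic
\[
\ell=\{(t,0,0)\mid t\in\R\}
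\]
has compact quotients that resemble Hopf manifolds, see \cite[Section 4.3]{LT}. For Euclidean similarity structures, Fried \cite{Fr} proved that every incomplete compact example is finitely covered by a Hopf manifold. For homogeneous plane waves, Mehidi \cite[Problem 1.5]{Me} asked what the incomplete compact models are, whether they obey a theorem of Fried's type, and whether they can have an essential conformal group. Here the conformal group is called \emph{essential} if it preserves no metric in the conformal class. Our main result answers these questions, and it does not require homogeneity.

\begin{theorem}\label{thmB}
Let $M$ be a compact connected Lorentzian manifold of dimension $n+2\ge4$ that is locally conformal to plane waves and whose Weyl tensor has no zeros. Then there are a plane wave $X=(\R^{n+2},g_S)$ and a group $\Gamma$ of homotheties of $X$ such that, up to a conformal diffeomorphism, one of the following holds.
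\begin{enumerate}
\item $M=X/\Gamma$, and $\Gamma$ preserves $\e^{-2\kappa t}g_S$ for some $\kappa\in\R$. Every conformal transformation of $M$ is an isometry of the induced metric.
\item $M=(X\setminus\ell)/\Gamma$, and $M$ is finitely covered by an $\S^n$-bundle over the $2$-torus. The conformal group of $M$ is compact and preserves the metric induced by $(|x|^4+v^2)^{-1/2}g_S$.
\end{enumerate}
If $M$ is locally conformal to a Cahen-Wallach space, then $X$ can be taken to be this space.
\end{theorem}

One reason to consider incomplete models is the \emph{Lorentzian Lichnerowicz conjecture}, which predicts that a compact Lorentzian manifold with essential conformal group is conformally flat. Its Riemannian predecessor is a theorem of Ferrand and Obata \cite{LF,Ob}. In signatures other than these two, Frances \cite{Fra} found counterexamples, and they are incomplete quotients of symmetric plane waves of higher index. In Lorentzian signature the conjecture is known for real analytic manifolds that are simply connected \cite{MP} or three-dimensional \cite{FM}. Mehidi \cite[Theorem 1.3]{Me} proved it for quotients of a whole homogeneous plane wave. More recently, Leistner, Mehidi and Zeghib \cite{LMZ}, extending \cite{AG}, showed that homogeneous plane waves are the only local models left to examine when the local conformal transformations act transitively. With Theorem~\ref{thmB} this settles the locally homogeneous case of the conjecture.

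\begin{theorem}\label{thmC}
A compact connected Lorentzian manifold of dimension at least $3$ that is locally conformally homogeneous and has an essential conformal group is conformally flat.
\end{theorem}

We do not prove the conjecture in general. In particular, we do not treat conformally curved manifolds that are locally conformal to plane waves and whose Weyl tensor has zeros.

Following Fried \cite{Fr} and Carri\`ere \cite{Ca}, we prove Theorem~\ref{thmB} by rescaling convex sets on which the developing map is invertible until they converge to half-spaces. Two features of plane waves prevent a direct use of Fried's argument: the linear holonomy may contain unbounded shears, and the level sets of $t$ may be dense in $M$. We therefore work with convex sets that contain entire $v$-lines, since these are unaffected by shears. The central step is a counting argument in the fundamental group (Proposition~\ref{key}), which shows that such a half-space meets the boundary of the universal cover in only one point.

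Section~\ref{sec2} describes the homotheties of a plane wave and constructs the developing map. Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec3}. Section~\ref{sec4} contains the proof of Theorem~\ref{thmA} and ends with examples.

\section{Preliminaries on plane waves}\label{sec2}

All objects are smooth and $n\ge2$ unless stated otherwise. As in \cite{LT}, properly discontinuous actions are understood to be free.

\subsection{Homotheties}
Let $S$ be defined on an interval. For a solution $\beta$ of $\ddot\beta=S\beta$ and $b\in\R$, the map
\[
\psi_{\beta,b}(t,x,v)=\big(t,\ x+\beta(t),\ v+b-\la\dot\beta(t),x+\tfrac12\beta(t)\ra\big)
\]
is an isometry of $g_S$. These maps form a Heisenberg group $\Hei=\Hei(S)$ with centre $\{\psi_{0,b}\}$. Its commutator is given by the symplectic form $\la\beta,\dot{\hat\beta}\ra-\la\dot\beta,\hat\beta\ra$ on the $2n$-dimensional solution space. The group $\Hei$ acts transitively on the null vectors $Y$ with $\d t(Y)=1$ that are based in a given level set of $t$.

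Let $Z$ be the group of all maps
\begin{equation}\label{z}
z(t,x,v)=(\epsilon t+c,\ \e^sAx,\ \epsilon\e^{2s}v),\qquad \epsilon=\pm1,\quad c,s\in\R,\quad A\in\mathbf O(n).
\end{equation}
We have $z^*g_{\hat S}=\e^{2s}g_S$ if and only if $S(t)=A^\top\hat S(\epsilon t+c)A$, and then
\begin{equation}\label{conj}
z\,\psi_{\beta,b}\,z^{-1}=\psi_{\hat\beta,\,\epsilon\e^{2s}b},\qquad\text{where }\hat\beta(\epsilon t+c)=\e^sA\beta(t).
\end{equation}
If $S$ is defined on $\R$, we write $X=(\R^{n+2},g_S)$. We let $Z_S\subset Z$ be the closed subgroup of those $z$ with $z^*g_S=\e^{2s}g_S$, and we put
\[
G_S=\Hei\rtimes Z_S .
\]
This is a group of homotheties of $X$, and $Z_S$ is the stabiliser of $\ell$ in $G_S$. An element of $G_S$ is determined by its restriction to any non-empty open set. For $\gamma=\psi z\in G_S$ we denote the parameters of $z$ by $\epsilon_\gamma,c_\gamma,A_\gamma,s_\gamma$.

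\subsection{Local conformal maps and the developing map}
Let $S^\circ$ be the trace-free part of $S$. Up to a sign convention, the Weyl tensor $W$ of $g_S$ is the Kulkarni-Nomizu product of $\la\d x,S^\circ\d x\ra$ and $\d t^2$. Hence, with $W$ viewed as a conformally invariant $(1,3)$-tensor,
\begin{equation}\label{quartic}
\operatorname{tr}\big((W(\cdot,Y)Y)^2\big)=|S^\circ|^2\,\d t(Y)^4 .
\end{equation}
For any function $f(t)$ with $\dot f>0$, the map $(t,x,v)\mapsto\big(f,\dot f^{1/2}x,v-\ddot f|x|^2/(4\dot f)\big)$ pulls back $g_{\hat S}$ to $\dot f g_S$, where
\begin{equation}\label{schwarz}
S=\dot f^2\,\hat S\circ f-\tfrac12\operatorname{Sch}(f)\,\mathbf 1
\end{equation}
and $\operatorname{Sch}$ is the Schwarzian derivative. So a plane wave whose Weyl tensor has no zeros is locally conformal to a \emph{normalised} one, by which we mean one with $|S^\circ|\equiv1$. A conformally curved Cahen-Wallach space is normalised by an isometry that rescales $t$ and $v$.

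Versions of the next lemma can be found in \cite{CK,AG,HS}. We include the short proof.

\begin{lemma}\label{rigid}
Let $\phi$ be a conformal diffeomorphism between open subsets of two normalised plane waves $g_S$ and $g_{\hat S}$. Then locally $\phi=\psi\circ z$, where $\psi\in\Hei(\hat S)$ and $z\in Z$ satisfies $z^*g_{\hat S}=\e^{2s}g_S$. The element $z$ is uniquely determined and locally constant.
\end{lemma}

\begin{proof}
By \eqref{quartic} we have locally $\phi^*\d t=\epsilon\,\d t$. Thus $\d t$ is parallel for both $g_S$ and $\phi^*g_{\hat S}=\e^{2s}g_S$, where $s$ is a function. The transformation rule for the Levi-Civita connection gives
\[
\d s\otimes\d t+\d t\otimes\d s=g_S(\nabla s,\nabla t)\,g_S .
\]
The left-hand side has rank at most two, so both sides vanish and $s$ is locally constant. In particular, $\phi$ is an affine map.

Fix a point $p$. After composing on both sides with Heisenberg elements, we may assume that $p$ and $\phi(p)$ lie on $\ell$ and that $\d\phi_p(\p_t)=\epsilon\p_t$. As $\p_v=\nabla t$, the differential $\d\phi_p$ then agrees with that of a map $z$ as in \eqref{z}. The coordinate frame is parallel along the geodesic $\ell$, and the straight lines in the level sets of $t$ are geodesics. Hence $\phi=z$ near $p$, and \eqref{conj} gives the stated form. Finally, $z$ can be read off from $t\circ\phi$ and from the derivative of $x\circ\phi$ with respect to $x$.
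\end{proof}

\begin{proposition}\label{dev}
Let $M$ be as in Theorem~\ref{thmB}, with universal cover $\tM$. There are a normalised plane wave $X=(\R^{n+2},g_S)$ and a conformal local diffeomorphism $D:\tM\to X$ such that every conformal transformation $\phi$ of $\tM$ satisfies $D\circ\phi=\hat\phi\circ D$ for a unique $\hat\phi\in G_S$. If $M$ is locally conformal to a Cahen-Wallach space, then $X$ is isometric to this space.
\end{proposition}

\begin{proof}
Cover $\tM$ by conformal charts into normalised plane waves. By Lemma~\ref{rigid}, the $Z$-parts of the transition maps form a locally constant cocycle. Since $\tM$ is simply connected, we can compose the charts with elements of $Z$ so that this cocycle becomes trivial. Then $t$ and the matrix $S(t)$ are well defined functions on $\tM$.

The form $\d t$ descends to $M$ or to a double cover. A vector field $T$ on this compact manifold with $\d t(T)=1$ is complete, and its flow identifies $\tM$ with $\R\times t^{-1}(0)$. So the level sets of $t$ are connected, and $S$ is a function of $t\in\R$. If all the charts map to one Cahen-Wallach space, then $S$ is constant and orthogonally conjugate to the matrix of this space.

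The transition maps now belong locally to $\Hei(S)$, and the usual continuation of a chart yields $D$. By Lemma~\ref{rigid}, locally $D\circ\phi=\psi z\circ D$. Here $z$ is constant, and it lies in $Z_S$ because $t$ is surjective. So $\psi z\in G_S$, and this element is locally constant and therefore constant.
\end{proof}

\section{Compact manifolds modelled on a plane wave}\label{sec3}

Most of this section is devoted to the following theorem, which makes no assumption on the curvature.

\begin{theorem}\label{fried}
Let $X=(\R^{n+2},g_S)$ with $n\ge2$, and let $M$ be a compact connected manifold with fundamental group $\pi$. Let $D:\tM\to X$ be a local diffeomorphism that is equivariant for a homomorphism $\pi\to G_S$ with image $\Gamma$. Then $D$ is injective, and either
\begin{enumerate}
\item $D(\tM)=X$ and $\Gamma$ preserves $\e^{-2\kappa t}g_S$ for some $\kappa\in\R$, or
\item $D(\tM)=X\setminus\ell$ and, after $D$ is composed with an element of $\Hei$ if necessary, $\Gamma\subset Z_S$.
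\end{enumerate}
In the second case, the equality $D(\tM)=X\setminus\ell$ refers to $D$ after this composition.
\end{theorem}

\subsection{Leaves and the complete case}
We use $t,x,v$ also for the compositions of the coordinates with $D$. For $\gamma\in\pi$, the symbols $\epsilon_\gamma,c_\gamma,A_\gamma,s_\gamma$ refer to the image of $\gamma$ in $G_S$. Passing to a double cover, we assume until the last step of the proof that $\epsilon_\gamma=1$ for all $\gamma$. Then $(c,s):\pi\to\R^2$ is a homomorphism. We have $c\neq0$, since otherwise $t$ would descend to a function on $M$ without critical points.

Fix a metric in the conformal class induced on $M$. Its lift is $r^{-2}D^*g_S$, where $r$ is a positive function with
\begin{equation}\label{requiv}
r\circ\gamma=\e^{s_\gamma}r .
\end{equation}
The vector field $V=r^2\p_v$ is $\pi$-invariant. Choose a $\pi$-invariant vector field $T$ with $\d t(T)=1$. By adding a multiple of $V$ we make $T$ null. We denote the flows of these two complete fields by $V_\tau$ and $T_\delta$. The level sets of $t$ are called \emph{leaves}. They are connected, because the flow of $T$ identifies $\tM$ with the product of $\R$ and a leaf.

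Define $a=\d x(T):\tM\to\R^n$. As $T$ is null,
\begin{equation}\label{Tflow}
Tx=a,\qquad Tv=-\tfrac12\big(\la x,Sx\ra+|a|^2\big).
\end{equation}
The form $D^*g_S(T,\cdot)$ restricts on the leaves to $\eta=\d v+\la a,\d x\ra$. If $\gamma$ maps to $\psi_{\beta,b}\,z$, then
\begin{equation}\label{equiv}
x\circ\gamma=\e^{s}Ax+\beta(t+c),\qquad a\circ\gamma=\e^sAa+\dot\beta(t+c).
\end{equation}
Hence $\gamma$ multiplies $Ta-Sx$, and the restrictions of $\d x$ and $\d a$ to the leaves, by $\e^sA$. It multiplies $\eta$ by $\e^{2s}$. We obtain a $\pi$-invariant, and therefore complete, Riemannian metric on $\tM$ by declaring $T$ to be a unit normal to the leaves and setting
\[
\|w\|^2=r^{-2}|\d x(w)|^2+r^{-4}\eta(w)^2
\]
for $w$ tangent to a leaf. Lengths and the distance $d$ refer to this metric. For such $w$,
\begin{equation}\label{est0}
|\d x(w)|\le r\|w\|,\qquad |\d v(w)|\le r^2\|w\|+|a|\,|\d x(w)| .
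\end{equation}
By equivariance and the compactness of $M$, there is a constant $C\ge1$ such that, for $w$ tangent to a leaf and $|\delta|\le1$,
\begin{align}
&|\d r(w)|,\ |\d a(w)|\le Cr\|w\|, && |Tr|,\ |Ta-Sx|\le Cr,\label{est1}\\
&\|\d T_\delta(w)\|\le C\|w\|, && |\d x(\d T_\delta(w))-\d x(w)|\le C|\delta|\,r\|w\|.\label{est2}
\end{align}
In particular, $\log r$ is Lipschitz. Projecting a shortest curve into a leaf along $T$ shows the following.
\begin{itemize}
\item[$(*)$] Two points of a leaf at distance $d\le K$ are joined within the leaf by a curve of length at most $C^{K+1}d$.
\end{itemize}
For $\xi\in\R^n$, let $Y_\xi$ be the vector field tangent to the leaves with $\d x(Y_\xi)=\xi$ and $\eta(Y_\xi)=0$. Then $\|Y_\xi\|=|\xi|/r$ and $|Y_\xi r|\le C|\xi|$. An integral curve of $Y_\xi$ can be continued as long as $r$ stays away from zero on it.

\begin{lemma}\label{gronwall}
Let $\lambda>0$ and $K\ge1$. Let $\alpha$ be a curve in a leaf, defined on $[0,\tau)$ with $\tau\le1$, along which $r\ge\lambda/K$, $|\dot x|\le K\lambda$ and $|\dot v|\le K\lambda^2$. Assume that $|a(\alpha(0))|\le K\lambda$. Then the length of $\alpha$ is bounded by a constant depending only on $K$ and $C$.
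\end{lemma}

\begin{proof}
We have $r\|\dot\alpha\|\le|\dot x|+(|\dot v|+|a||\dot x|)/r\le K^2(2\lambda+|a|)$. By \eqref{est1} and Gronwall's inequality, $|a|/\lambda$ is bounded. Hence so is $\|\dot\alpha\|$.
\end{proof}

\begin{definition}
A \emph{tube} over an open set $B\subset\R^n$ is an open subset $\Omega$ of a leaf $F$ that is mapped diffeomorphically onto $B\times\R$ by $(x,v)$.
\end{definition}

If $B$ is connected, then a tube over $B$ is a connected component of $F\cap x^{-1}(B)$. Conversely, we have the following criterion.
\begin{itemize}
\item[$(**)$] Let $B$ be open and convex, and let $\Omega$ be a component of $F\cap x^{-1}(B)$. If $r$ is bounded away from zero on the part of $\Omega$ over each compact subset of $B$, then $\Omega$ is a tube.
\end{itemize}
Indeed, by Lemma~\ref{gronwall} and completeness, paths in $B\times\R$ lift to $\Omega$. So $\Omega\to B\times\R$ is a covering of a simply connected space.

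We can now deal with the first case of Theorem~\ref{fried}. Completeness results of this kind are known, see \cite{LS,HM}.

\begin{proposition}\label{complete}
If $s=\kappa c$ for some $\kappa\in\R$, then $D$ is a diffeomorphism onto $X$ and $\Gamma$ preserves $\e^{-2\kappa t}g_S$.
\end{proposition}

\begin{proof}
The function $\e^{\kappa t}$ satisfies \eqref{requiv}, so we may take it as $r$. By $(**)$, every leaf is then a tube over $\R^n$.
\end{proof}

\subsection{Existence of tubes}
From now on we assume that the image of $(c,s)$ spans $\R^2$. This forces $r$ to be large in the interior of a tube.

\begin{lemma}\label{lower}
There is a $\theta>0$ such that $r\ge\theta\dist(x,\R^n\setminus B)$ on every tube over a convex open set $B$. In particular, there is no tube over $\R^n$.
\end{lemma}

\begin{proof}
The image of $(c,s)$ contains a lattice, so there are elements $\gamma$ with $c_\gamma$ bounded and $s_\gamma$ arbitrarily negative. By \eqref{est1}, for a suitable $\gamma$ and every $p$, the point $p'=T_{-c_\gamma}\gamma p$ satisfies $r(p')\le r(p)/2$. It lies in the leaf of $p$. Join $p$ to $p'$ by a curve in this leaf. The curve can be moved continuously to the leaves of all points near $p$. By compactness of $M$, we thus find a constant $l$ such that every point is joined within its leaf, by a curve of length at most $l$, to a point where $r$ is at most half as large.

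Concatenating such curves, we obtain a curve in the leaf that starts at $p$ and along which $r\to0$. The integral of $r$ with respect to arc length along it is at most $2l\e^{Cl}r(p)$, which we write as $r(p)/\theta$. By \eqref{est0} and \eqref{est1}, the coordinate $x$ stays within $r(p)/\theta$ of $x(p)$, the function $a$ is bounded, and hence $v$ is bounded.

Suppose that $p$ lies in a tube over $B$ and that $r(p)/\theta<\dist(x(p),\R^n\setminus B)$. Then the curve stays in a compact subset of the tube, which contradicts $r\to0$.
\end{proof}

By this lemma, an integral curve of $Y_\xi$ in a tube over a convex set $B$ exists as long as $x$ stays in $B$. Next we show that a lower bound for $r$ allows us to enlarge a tube. Let $B(y,\rho)\subset\R^n$ denote the open ball with centre $y$ and radius $\rho$.

\begin{lemma}\label{extend}
\begin{enumerate}
\item If $r\ge m>0$ on an orbit $O$ of $V$, then $O$ lies in a tube over $B(x(O),m/2C)$.
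\item Let $\Omega$ be a tube over a convex open set $B$, and let $m:B\to(0,\infty)$ be a function with $r\ge m\circ x$ on $\Omega$. Then $\Omega$ is contained in a tube over $\bigcup_{y\in B}B(y,m(y)/2C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be the leaf of $O$, and put $y=x(O)$ and $B'=B(y,m/2C)$. The orbit $O$ is a component of the one-dimensional manifold $F\cap\{x=y\}$, and so it is open and closed in it. Consider the open set of those $q\in F\cap x^{-1}(B')$ with $r(q)>C|x(q)-y|$. On this set, following $Y_{y-x(q)}$ for time one defines a continuous map $\Pi$ to $F\cap\{x=y\}$.

The set $\Pi^{-1}(O)$ is open, and on it $r\ge m-C|x-y|>m/2$. A limit point of $\Pi^{-1}(O)$ in $F\cap x^{-1}(B')$ satisfies $r\ge m/2$, and therefore lies in the domain of $\Pi$. So $\Pi^{-1}(O)$ is also closed in $F\cap x^{-1}(B')$. Its component containing $O$ is a tube by $(**)$.

(2) Apply (1) to the orbit in $\Omega$ over each $y\in B$. This gives inverses of $(x,v)$ over the sets $B(y,m(y)/2C)\times\R$. By connectedness, each of them agrees with the inverse defined by $\Omega$ on their common domain. If the balls around $y$ and $y'$ meet, then they have a common point on the segment $[y,y']\subset B$. Hence the two inverses agree on their convex common domain, and all the inverses fit together.
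\end{proof}

\begin{proposition}\label{halfspace}
There is a tube over a half-space on which $\inf r=0$.
\end{proposition}

\begin{proof}
First we find an orbit of $V$ on which $r$ is bounded away from zero. Suppose that there is none. By compactness there is an $l$ such that for each $p$ we have $r(V_\tau p)<r(p)/2$ for some $|\tau|\le l$. Iterating this and using $|Vr|\le Cr$, we get
\[
\int_{-kl-1}^{kl+1}\Big(\frac{r}{r\circ V_\tau}\Big)^n\d\tau\ \ge\ \e^{-nC}\,2^{kn}\qquad\text{for all }k\ge1 .
\]
The flow of $V$ preserves $r^{-2}\d t\,\d x\,\d v$. So the integrand is the Jacobian of $V_\tau$ with respect to the volume $r^{-n-2}\d t\,\d x\,\d v$ on $M$, and its mean value over $M$ is one. This gives $2kl+2\ge\e^{-nC}2^{kn}$ for all $k$, which is impossible.

By Lemma~\ref{extend}(1), such an orbit lies in a tube over a ball centred at its $x$-coordinate. The tubes of this kind are nested, and by Lemma~\ref{lower} the radii are bounded. So there is a largest one, say $\Omega$ over $B$. By Lemma~\ref{extend}(2) there are $p_k\in\Omega$ with $r(p_k)\to0$, and by Lemma~\ref{lower} the points $x(p_k)$ approach $\p B$. Move $p_k$ for time $r(p_k)$ along $Y_\xi$, where $\xi$ is the unit vector pointing to the centre of $B$. We obtain $q_k\in\Omega$ with
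\[
r(q_k)\to0,\qquad \frac{r(q_k)}{1+C}\le\dist(x(q_k),\p B)\le\frac{r(q_k)}{\theta}.
\]

After passing to a subsequence, there are $\gamma_k\in\pi$ such that $\gamma_kq_k$ converges to a point $q$. Then $s_{\gamma_k}\to\infty$. Hence $\gamma_k\Omega$ is a tube over a ball $B_k$ whose radius tends to infinity, while the distance from $x(\gamma_kq_k)$ to $\p B_k$ stays between two positive constants. Along a further subsequence there is therefore an open half-space $H\ni x(q)$ such that each compact subset of $H$ lies in $B_k$ for large $k$.

Let $F$ be the leaf of $q$, and let $\Omega_\infty$ be the component of $F\cap x^{-1}(H)$ containing $q$. Join $q$ to a given $p\in\Omega_\infty$ by a curve in $\Omega_\infty$. Using the flow of $T$, approximate this curve by curves that start at $\gamma_kq_k$ and lie in the leaf of that point. For large $k$ they lie over $B_k$, and hence in $\gamma_k\Omega$. Applying Lemma~\ref{lower} to their endpoints and taking the limit, we find $r(p)\ge\theta\dist(x(p),\p H)$. By $(**)$, $\Omega_\infty$ is a tube.

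Finally, since there is no tube over $\R^n$, there is a largest half-space containing $H$ over which $\Omega_\infty$ extends to a tube. On this tube $\inf r=0$, by Lemma~\ref{extend}(2).
\end{proof}

\subsection{Tubes over half-spaces}
In this subsection, $\Omega$ is a tube over a half-space $\{u>0\}$, where $u=\la e,x\ra+u_0$ and $|e|=1$. We call $u(p)$ the \emph{height} of $p$. The word ``bounded'' and the symbols $O(\cdot)$ and $\asymp$ refer to constants that do not depend on $\Omega$ or on the points and group elements under consideration.

On $\Omega$ we have $r\ge\theta u$. We call $p\in\Omega$ \emph{good} if $r(p)\le(1+C)u(p)$, so that $r\asymp u$ at good points. For $p\in\Omega$, let $\alpha_p:[u(p),\infty)\to\Omega$ be the integral curve of $Y_e$ that starts at $p$. Then
\[
u(\alpha_p(\lambda))=\lambda,\qquad \|\dot\alpha_p(\lambda)\|\le\frac1{\theta\lambda},\qquad r(\alpha_p(\lambda))\le r(p)+C(\lambda-u(p)).
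\]
Hence $\alpha_p(\lambda)$ is good if $p$ is good or if $\lambda\ge r(p)$.

A \emph{$K$-ray} is a curve $\alpha:[\lambda_0,\infty)\to\Omega$ with $u(\alpha(\lambda))=\lambda$, $r(\alpha(\lambda))\le K\lambda$ and $\|\dot\alpha(\lambda)\|\le K/\lambda$. For good $p$, the curve $\alpha_p$ is a $K$-ray with bounded $K$.

\begin{lemma}\label{rays}
For each $K$ there is a $K'$, independent of $\Omega$, such that any two $K$-rays in $\Omega$ satisfy $d(\alpha(\lambda),\alpha'(\lambda))\le K'$ for all large $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{est0} and \eqref{est1}, along a $K$-ray we have $|\dot x|,|\dot a|\le CK^2$. Hence for large $\lambda$,
\[
|x|,\,|a|\le2CK^2\lambda,\qquad |\dot v|\le(K^3+2CK^4)\lambda,\qquad |v|\le(K^3+2CK^4)\lambda^2 .
\]
The straight segment between the images of $\alpha(\lambda)$ and $\alpha'(\lambda)$ under $(x,v)$ lifts to $\Omega$. The lift has constant height $\lambda$, so $r\ge\theta\lambda$ on it, and Lemma~\ref{gronwall} applies.
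\end{proof}

Fix a good point $p_0$ and put $\alpha=\alpha_{p_0}$. The next lemma says that a deck transformation which almost matches two good points, and almost fixes $e$, acts near infinity almost like a shift along $\alpha$.

\begin{lemma}\label{shift}
There are $\delta\in(0,1)$ and $K_1$, independent of $\Omega$, with the following property. If $p,p'\in\Omega$ are good and $\gamma\in\pi$ satisfies
\begin{equation}\label{close}
d(\gamma p,p')<\delta,\qquad |A_\gamma e-e|<\delta,
\end{equation}
then $\e^{s_\gamma}\asymp u(p')/u(p)$, and $d\big(\gamma\alpha(\lambda),\alpha(\e^{s_\gamma}\lambda)\big)\le K_1$ for all large $\lambda$.
\end{lemma}

\begin{proof}
Write $c,s,A$ for $c_\gamma,s_\gamma,A_\gamma$. The first claim follows from $\e^sr(p)=r(\gamma p)\asymp r(p')$. Since $p$ and $p'$ lie in the same leaf, $|c|<\delta$. The curve
\[
\hat\alpha=T_{-c}\circ\gamma\circ\alpha_p
\]
lies in the leaf of $\Omega$. By $(*)$, its initial point is joined to $p'$ within the leaf by a curve of length $O(\delta)$, and along this curve $u$ changes by $O(\delta)u(p')$. So for small $\delta$ the initial point lies in $\Omega$ and has height $\asymp u(p')\asymp\e^su(p)$.

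The velocity $w$ of $\gamma\circ\alpha_p$ satisfies $\d x(w)=\e^sAe$ and $r\|w\|=\e^s$. By \eqref{est2},
\[
\Big|\frac{\d}{\d\lambda}u(\hat\alpha(\lambda))-\e^s\Big|\le(1+C)\,\delta\,\e^s .
\]
For small $\delta$, the height therefore increases along $\hat\alpha$, the curve stays in $\Omega$, and $\mu(\lambda):=u(\hat\alpha(\lambda))\asymp\e^s\lambda$. Moreover, $r(\hat\alpha(\lambda))\asymp\e^s\lambda$, and the speed of $\hat\alpha$ is $O(1/\lambda)$. Parametrised by height, $\hat\alpha$ is thus a $K$-ray with bounded $K$.

Now apply Lemma~\ref{rays} to $\alpha$ and $\alpha_p$, and to $\hat\alpha$ and $\alpha$. As $\gamma$ is an isometry for $d$, for large $\lambda$ any two consecutive points in the list
\[
\gamma\alpha(\lambda),\quad\gamma\alpha_p(\lambda),\quad\hat\alpha(\lambda),\quad\alpha(\mu(\lambda)),\quad\alpha(\e^s\lambda)
\]
are at bounded distance.
\end{proof}

We come to the main step of the proof.

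\begin{proposition}\label{key}
Any two good points of $\Omega$ of the same height are at bounded distance.
\end{proposition}

\begin{proof}
Choose a compact set $\mathcal K\subset\tM$ with $\pi\cdot\mathcal K=\tM$. Cover $\mathcal K\times\S^{n-1}$ by $m$ sets whose projections to both factors have diameter less than $\delta$. For each $q\in\Omega$ choose $\gamma_q\in\pi$ with $\gamma_qq\in\mathcal K$, and choose one of the $m$ sets that contains $(\gamma_qq,A_{\gamma_q}e)$. Call this set the \emph{type} of $q$. If $q$ and $q'$ have the same type, then $\gamma=\gamma_{q'}^{-1}\gamma_q$ satisfies \eqref{close} for the pair $q,q'$.

Let $p,p'$ be good points of the same height, and put $\Delta(\lambda)=d(\alpha_p(\lambda),\alpha_{p'}(\lambda))$. By Lemma~\ref{rays}, $\Delta(\lambda)\le K_0$ for large $\lambda$, with a bounded $K_0$. Suppose that $d(p,p')\ge K_0+5(Nm^2+1)$ for some positive integer $N$. We have to bound $N$.

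By continuity, there are heights $\lambda_j$ with
\[
\Delta(\lambda_j)=K_0+5j,\qquad j=1,\dots,Nm^2+1 .
\]
Put $q_j=\alpha_p(\lambda_j)$ and $q'_j=\alpha_{p'}(\lambda_j)$. There is a set $J$ of $N+1$ indices such that the $q_j$ with $j\in J$ all have the same type, and likewise the $q_j'$. Fix $i\in J$. For each $j\in J$ we get elements $\gamma_j$ and $\gamma_j'$ that satisfy \eqref{close} for the pairs $q_j,q_i$ and $q_i',q_j'$, respectively. Let $g_j=\gamma_j\gamma_j'$.

The point $q_i$ is within $\delta$ of $\gamma_jq_j$, and $g_jq_i'$ is within $\delta$ of $\gamma_jq_j'$. Hence
\[
|d(q_i,g_jq_i')-\Delta(\lambda_j)|<2\delta<2 ,
\]
and so the $N+1$ elements $g_j$ are distinct.

On the other hand, Lemma~\ref{shift} gives $\e^{s_{\gamma_j}}\asymp\lambda_i/\lambda_j$ and $\e^{s_{\gamma'_j}}\asymp\lambda_j/\lambda_i$. Thus $s_{g_j}$ is bounded. Applying the same lemma to $\gamma_j'$ and then to $\gamma_j$, we obtain for large $\lambda$ and all $j\in J$
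\[
d(g_j\alpha(\lambda),\alpha(\lambda))\le 2K_1+|s_{g_j}|/\theta\le K_2 ,
\]
where $K_2$ is bounded and does not depend on $N$. Since $\pi$ acts properly and cocompactly by isometries, the number of its elements that move a point by at most $K_2$ has a bound independent of the point. This bounds $N$.
\end{proof}

\begin{corollary}\label{vertex}
Assume that $\inf r=0$ on $\Omega$. Then $\Omega$ has good points of every height, and $(x,a,v)$ has a limit as $r\to0$ in $\Omega$. If this limit is zero, then $u_0=0$ and
\begin{equation}\label{cone}
|x|\le Kr,\qquad|a|\le Kr,\qquad|v|\le Kr^2
\end{equation}
on $\Omega$, with a constant $K$ that is independent of $\Omega$.
\end{corollary}

\begin{proof}
For $p\in\Omega$ put $\lambda(p)=u(p)+r(p)\asymp r(p)$. The points $\alpha_p(\lambda)$ with $\lambda\ge\lambda(p)$ are good, which proves the first claim. For $0\le\tau\le r(p)$ we have
\[
r(\alpha_p(u(p)+\tau))\ge\max\{r(p)-C\tau,\ \theta\tau\}\ge\frac{\theta\,r(p)}{C+\theta}.
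\]
So $p$ is at bounded distance from $\alpha_p(\lambda(p))$.

For $k\in\Z$ choose a good point $q_k$ of height $2^{-k}$. We apply Proposition~\ref{key} to points of the curves $\alpha_{q_k}$. It shows that $q_k$ is at bounded distance from $q_{k-1}$, and from every $p$ with $2^{-k}\le\lambda(p)<2^{1-k}$. By $(*)$, these points are joined to $q_k$ within the leaf by curves of bounded length, and on these curves $r\asymp2^{-k}$. By \eqref{est0} and \eqref{est1}, $x$ and $a$ vary along them by $O(2^{-k})$, and $v$ varies by $O(4^{-k}+2^{-k}|a(q_k)|)$.

Summing over $k$ shows first that $x$ and $a$ converge as $r\to0$, and then that $v$ converges. If the limit is zero, the same sums give \eqref{cone}, and $u(q_k)\to0$ gives $u_0=0$.
\end{proof}

\subsection{The incomplete case}
We can now finish the proof of Theorem~\ref{fried}. Take a tube as in Proposition~\ref{halfspace}, and let $F=\{t=t_0\}$ be its leaf. Composing $D$ with $\psi_{\beta,b}$ adds $\beta(t)$ to $x$ and $\dot\beta(t)$ to $a$. It does not change $r$, $T$, the metric or the constants above. We may therefore assume that the limit in Corollary~\ref{vertex} is zero for this tube.

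For a unit vector $e$, let $H_e=\{y\in\R^n\mid\la e,y\ra>0\}$. A \emph{wedge} is a tube in $F$ over some $H_e$ that contains a sequence along which $(r,x,a,v)\to0$. We have just found one wedge, and by Corollary~\ref{vertex} all wedges satisfy \eqref{cone} with the same $K$.

\begin{lemma}\label{wedges}
The union of all wedges is $F^*=F\setminus\{x=0\}$. Consequently, \eqref{cone} holds on all of $F$.
\end{lemma}

\begin{proof}
First we show that wedges can be rotated. Let $\Omega$ be a wedge over $H_e$. On $\Omega$ we have $r\ge|x|/K$. By Lemma~\ref{extend}(2), $\Omega$ extends to a tube over the union of the balls $B(y,|y|/2CK)$ with $y\in H_e$. There is an $\varepsilon>0$, depending only on $C$ and $K$, such that this union contains $H_{e'}$ whenever $|e'-e|<\varepsilon$. The good points of $\Omega$ satisfy $|x|\le K(1+C)\la e,x\ra$. After decreasing $\varepsilon$, they all lie over $H_{e'}$. So there is a wedge over $H_{e'}$, and it contains all points of $\Omega$ that lie over $H_{e'}$.

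Now let $q\in\Omega$. Rotate $e$ to $e_q=x(q)/|x(q)|$ along the shortest arc, in steps smaller than $\varepsilon$. All the half-spaces that occur contain $x(q)$. Hence $q$ lies in a wedge over $H_{e_q}$.

Each $p\in F^*$ has a connected neighbourhood $U$ in $F^*$ such that $\la x(q),x(q')\ra>0$ for all $q,q'\in U$. If some $q\in U$ lies in a wedge, then the wedge over $H_{e_q}$ that contains $q$ contains all of $U$. So the union of the wedges is open and closed in $F^*$. Finally, $F^*$ is connected and dense in $F$, because $\{x=0\}$ has codimension $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fried}]
If the image of $(c,s)$ does not span $\R^2$, then Proposition~\ref{complete} applies, because $c\ne0$. So assume that it spans $\R^2$, and normalise $D$ as above.

We claim that $\Gamma\subset Z_S$. Let $\gamma\in\pi$ have image $\psi_{\beta,b}\,z$, and take $p_k\in F$ with $r(p_k)\to0$. The points $T_{-c_\gamma}\gamma p_k$ lie in $F$, and $r$ tends to zero along them too. By Lemma~\ref{wedges}, $(x,a,v)\to0$ along both sequences. Now follow $T$ for time $c_\gamma$. By \eqref{Tflow} and \eqref{est1}, along this flow
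\[
\dot x=a,\qquad \dot a=Sx+O(r),\qquad \dot v=-\tfrac12(\la x,Sx\ra+|a|^2),
\]
and $r$ tends to zero uniformly as $k\to\infty$. Hence $(x,a,v)(\gamma p_k)\to0$. By \eqref{equiv}, $\beta$ and $\dot\beta$ vanish at $t_0+c_\gamma$, so $\beta=0$. Then $v(\gamma p_k)\to b$, so $b=0$. This proves the claim.

Next we show that $D(\tM)$ misses $\ell$. The set $D^{-1}(\ell)$ is a closed $\pi$-invariant one-dimensional submanifold transverse to the leaves. Its image in $M$ is a union of circles on which $\d t\ne0$. If it is non-empty, it therefore meets every leaf, and there is a $p\in F$ with $x(p)=0$ and $v(p)=0$. Choose a neighbourhood $U\subset F$ of $p$ on which $r$ is bounded away from zero and which $(x,v)$ maps diffeomorphically onto a ball around the origin. By Lemma~\ref{wedges}, $U$ meets a wedge $\Omega$, say over $H_e$. The part of $U$ over $H_e$ is connected and hence contained in $\Omega$. As $(x,v)$ is injective on $\Omega$, a sequence in $\Omega$ with $(r,x,v)\to0$ eventually lies in $U$. This is a contradiction.

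Put $\varrho=(|x|^4+v^2)^{1/4}$. The Riemannian metric
\[
\d t^2+\varrho^{-2}|\d x|^2+\varrho^{-4}\d v^2
\]
on $X\setminus\ell$ is $Z_S$-invariant. Its pull-back by $D$ descends to $M$ and is therefore complete. So $D$ is a covering of $X\setminus\ell\cong\R^2\times\S^n$, and it is a diffeomorphism because $n\ge2$.

It remains to undo the passage to a double cover. In case (2), the whole group $\Gamma$ preserves $D(\tM)$, hence $\ell$, and so it lies in $Z_S$. In case (1), let $\gamma\in\Gamma$ have $\epsilon_\gamma=-1$. Conjugation by $\gamma$ replaces $(c,s)$ by $(-c,s)$ on the subgroup $\{\epsilon=1\}$, which forces $\kappa=0$. Then $2s_\gamma=s_{\gamma^2}=0$, so $\gamma$ preserves $g_S$.
\end{proof}

\subsection{Conformal groups}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{dev} and Theorem~\ref{fried}, $M$ is $X/\Gamma$ or $(X\setminus\ell)/\Gamma$, and every conformal transformation of $M$ lifts to an element $\phi\in G_S$ that normalises $\Gamma$.

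In the first case, if $\kappa\ne0$, then $\epsilon_\phi=1$ by the argument at the end of the previous proof. For any $\kappa$, the map $\phi$ therefore multiplies $\e^{-2\kappa t}g_S$ by a constant. A homothety of a compact manifold preserves the total volume, so this constant is one.

In the second case, $\phi$ preserves $\ell$. So it lies in $Z_S$ and preserves $\varrho^{-2}g_S$. The map $(t,\log\varrho):X\setminus\ell\to\R^2$ is an $\S^n$-bundle. It is equivariant for an action of $Z$ on $\R^2$ that is transitive with compact stabilisers. Hence $\Gamma$ is discrete and cocompact in $Z$, and thus in $Z_S$. The conformal group of $M$ is the quotient by $\Gamma$ of the normaliser of $\Gamma$ in $Z_S$, and so it is compact. Finally, $(c,s)$ maps $\Gamma\cap\{\epsilon=1\}$ onto a lattice in $\R^2$ with finite kernel. So $\Gamma$ has a subgroup of finite index that is mapped isomorphically onto a lattice. This subgroup defines the required finite cover.
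\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We use \cite[Theorem 1.1]{LMZ}. It states that a connected, locally conformally homogeneous Lorentzian manifold of dimension at least $3$ has one of three properties: its local conformal transformations preserve a metric in the conformal class, or it is conformally flat, or it is locally conformal to a homogeneous plane wave.

The first possibility is excluded because the conformal group is essential. Suppose that the manifold is not conformally flat, so that the third one holds. Three-dimensional plane waves are conformally flat, by \eqref{schwarz} with $n=1$ and $\hat S=0$. So the dimension is at least $4$, and by local homogeneity the Weyl tensor has no zeros. Theorem~\ref{thmB} then provides an invariant metric, which is a contradiction.
\end{proof}

\section{Compact conformal quotients of Cahen-Wallach spaces}\label{sec4}

\subsection{Non-isometric quotients}
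Let $X$ be a conformally curved Cahen-Wallach space. We may assume that it is normalised. By Lemma~\ref{rigid} its conformal group is $G_S$, and $Z_S$ consists of the maps \eqref{z} with $A$ in the compact centraliser $\mathcal C$ of $S$ in $\mathbf O(n)$.

The structure of the non-isometric cocompact groups is due to Mehidi \cite[Theorem 3.1]{Me}. For completeness we prove the part that we need, which is Proposition~\ref{structure} below. We use the Zassenhaus lemma \cite[Theorem 8.16]{Ra}: every Lie group has a neighbourhood of the identity whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup.

\begin{lemma}\label{zass}
Let $\Lambda\subset G_S$ be finitely generated and discrete, and assume that the closure $Z'$ of its projection to $Z_S$ is connected. Then $\Lambda$ lies in a connected nilpotent Lie subgroup of $\Hei\rtimes Z'$.
\end{lemma}

\begin{proof}
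Take a Zassenhaus neighbourhood $U_1U_2$ in $\Hei\rtimes Z'$, with $U_1\subset\Hei$ and $U_2\subset Z'$ open. Since $Z'$ is connected, $\Lambda$ is generated by its elements that project into $U_2$, and finitely many of them suffice. Conjugation by $(t,x,v)\mapsto(t,\e^sx,\e^{2s}v)$ fixes $Z'$ pointwise. For $s\ll0$ it moves these generators into $U_1U_2$.
\end{proof}

\begin{proposition}\label{structure}
Let $\Gamma\subset G_S$ act properly discontinuously and cocompactly on $X$, and assume that it is not contained in the isometries. Then $\Gamma\cap\Hei$ is a lattice in an abelian group
\[
N=\{\psi_{\beta,b}\mid\beta\in L,\ b\in\R\}.
\]
Here $L$ is a Lagrangian space of solutions of $\ddot\beta=S\beta$ such that $\beta\mapsto\beta(t)$ is an isomorphism $L\to\R^n$ for every $t$.
\end{proposition}

\begin{proof}
By Theorem~\ref{fried}, $\Gamma$ preserves $\e^{-2\kappa t}g_S$, and here $\kappa\ne0$. So $\epsilon=1$ and $s=\kappa c$ on $\Gamma$. The group $\Gamma$ is discrete, finitely generated and torsion-free, and it has cohomological dimension $n+2$.

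First we show that $c(\Gamma)$ is cyclic. Otherwise it is dense. The closure $Z'$ of the projection of $\Gamma$ to $\{\epsilon=1,\ s=\kappa c\}\cong\R\times\mathcal C$ then maps onto $\R$ with compact kernel, and so it has finitely many components. Passing to a subgroup of finite index, we assume that $Z'$ is connected. By Lemma~\ref{zass}, $\Gamma$ lies in a connected nilpotent subgroup of $\Hei\rtimes Z'$, whose Lie algebra we call $\mathfrak n$. In particular $Z'$ is nilpotent, and hence it is the product of $\R$ and a torus.

Take $Y=Y_0+y\in\mathfrak n$, where $y\in\mathfrak{hei}$ and $Y_0\in\mathfrak z'$ has non-zero $c$-component. Let $\mathfrak w$ be the generalised kernel of $\ad Y_0$ on $\mathfrak{hei}$. It is a $Z'$-invariant subalgebra. It meets the centre trivially because $\kappa\ne0$, so it is abelian and $\dim\mathfrak w\le n$. As $\ad Y_0$ is invertible on $\mathfrak{hei}/\mathfrak w$, we can conjugate by an element of $\Hei$ to achieve $y\in\mathfrak w$. (One solves for this element first modulo the centre and then in the centre.) The generalised kernel of $\ad Y$ on $\mathfrak z'\oplus\mathfrak{hei}$ is now $\mathfrak z'\oplus\mathfrak w$, and it contains $\mathfrak n$. So $\Gamma$ is a discrete subgroup of $\exp(\mathfrak w)\rtimes Z'$. It acts freely and properly on the quotient of this group by the torus, which is a contractible manifold of dimension at most $n+1$. This contradicts the value of the cohomological dimension.

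It follows that $\Gamma_0=\Gamma\cap\ker c$ acts properly discontinuously and cocompactly, by affine maps, on each level set $\R^{n+1}$ of $t$. The closure of its projection to $\mathcal C$ has finitely many components. So by Lemma~\ref{zass}, $\Gamma_0$ has a nilpotent subgroup of finite index. A compact complete affine manifold with nilpotent holonomy has unipotent linear holonomy \cite[Theorem A]{FGH}. Hence $A=\mathbf 1$ on this subgroup, and $\Gamma\cap\Hei$ has finite index in $\Gamma_0$.

The discrete group $\Gamma\cap\Hei$ is a lattice in a unique connected subgroup $N$ of $\Hei$, see \cite[Chapter II]{Ra}, and $\dim N=n+1$. An element of $\Gamma$ with $s\neq0$ scales the centre of $\Hei$ by $\e^{2s}$. By discreteness, $\Gamma$ therefore meets this centre trivially. So $N$ is abelian, and its projection $L$ to the solution space is isotropic. Counting dimensions shows that $L$ is Lagrangian and that $N$ contains the centre.

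Finally, $N$ acts properly because its cocompact lattice does. It has no non-trivial compact subgroups, so it acts freely. If $\beta\in L$ and $\beta(t)=0$, then $\psi_{\beta,0}$ fixes $(t,0,0)$, and hence $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume that $\Gamma$ exists, and let $L$ and $N$ be as in Proposition~\ref{structure}. Define matrices $U(t)$ by $\dot\beta(t)=U(t)\beta(t)$ for all $\beta\in L$. They are symmetric because $L$ is Lagrangian, and they satisfy $\dot U+U^2=S$ on all of $\R$. Suppose that $e$ is a unit eigenvector of $S$ with a negative eigenvalue $-\omega^2$. Then $h=\la Ue,e\ra$ satisfies
\[
\dot h=-\omega^2-|Ue|^2\le-\omega^2-h^2 .
\]
Thus the bounded function $\arctan(h/\omega)$, with $\omega>0$, has derivative at most $-\omega$ on $\R$, which is impossible. So $S$ is positive definite.

Let $\lambda_1^2,\dots,\lambda_n^2$ be the eigenvalues of $S$, with $\lambda_i>0$, and let $E_\lambda$ be the eigenspace for $\lambda^2$. Take $\gamma\in\Gamma$ with $s=s_\gamma\neq0$. Then $c=c_\gamma\ne0$. Conjugation by $\gamma$ preserves $N\cong\R^{n+1}$ and a lattice in it. Its characteristic polynomial $f$ is therefore monic with integer coefficients and $f(0)=\pm1$. By \eqref{conj}, it acts on the centre of $\Hei$ by $\mu_0=\e^{2s}$, and on the quotient $L$ by $\beta\mapsto\e^sA_\gamma\,\beta(\cdot-c)$.

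The solution space is the direct sum of the spaces $\e^{\pm\lambda t}E_\lambda$. On each of them, the latter map is $\e^{s\mp\lambda c}$ times an orthogonal map, and these factors are pairwise distinct. So the invariant subspace $L$ is a sum of spaces $\e^{\lambda t}E^+_\lambda$ and $\e^{-\lambda t}E_\lambda^-$ with $E^\pm_\lambda\subset E_\lambda$. As evaluation at $t=0$ is an isomorphism, $E_\lambda=E_\lambda^+\oplus E_\lambda^-$. The remaining roots of $f$ can thus be labelled so that $|\mu_i|=\e^{s\pm\lambda_ic}$. This means that
\[
c^2\lambda_i^2=\big(\log|\mu_i|-\tfrac12\log\mu_0\big)^2,
\]
which is condition (2).

Conversely, assume (1) and (2). Replacing all the roots by their squares, we may assume that $\mu_0>0$. Put $s=\frac12\log\mu_0\neq0$. There is a $c>0$ such that the numbers $\nu_i=(\log|\mu_i|-s)/c$ satisfy $S=P^2$, where $P=\diag(\nu_1,\dots,\nu_n)$ in a suitable orthonormal basis. Complex conjugate roots have the same $\nu_i$. Hence there is an $A\in\mathbf O(n)$ that commutes with $P$ and for which $\e^sA\e^{cP}$ is semisimple with eigenvalues $\mu_1,\dots,\mu_n$.

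Let $L=\{t\mapsto\e^{-tP}y\mid y\in\R^n\}$. This space is Lagrangian because $P$ is symmetric. The corresponding abelian group $N$ acts simply transitively on every level set of $t$. The strict homothety
\[
\gamma(t,x,v)=(t+c,\ \e^sAx,\ \e^{2s}v)
\]
normalises $N$ and acts on it by $(y,b)\mapsto(\e^sA\e^{cP}y,\ \e^{2s}b)$. This linear map is semisimple with characteristic polynomial $f$. It is therefore conjugate over $\R$ to the block sum of the companion matrices of the irreducible factors of $f$. That matrix lies in $\mathbf{GL}(n+1,\Z)$, so $\gamma$ normalises a lattice $\Lambda\subset N$.

Identify $\R\times N$ with $X$ by $(t,\psi)\mapsto\psi(t,0,0)$. Then $\Lambda$ acts by translations of $N$, and $\gamma$ acts by $(t,\psi)\mapsto(t+c,\gamma\psi\gamma^{-1})$. Hence $\Gamma=\Lambda\rtimes\la\gamma\ra$ acts properly discontinuously, and the quotient is a bundle over the circle with fibre the torus $N/\Lambda$.
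\end{proof}

\subsection{Examples}
We illustrate the arithmetic condition in Theorem~\ref{thmA} and the second case of Theorem~\ref{thmB}.

\begin{example}[A space with only non-isometric quotients]
Let $f(\mu)=(\mu^2-3\mu+1)(\mu-1)$, with $\mu_0=(3+\sqrt5)/2$, $\mu_1=\mu_0^{-1}$ and $\mu_2=1$. Theorem~\ref{thmA} shows that the four-dimensional space with $S=\diag(9,1)$ has a compact conformal quotient. It has no compact isometric quotient. Indeed, for real type the criterion in \cite{KO} requires $\pm\lambda_1\pm\dots\pm\lambda_n=0$ for some choice of signs, and here $\lambda_1=3$ and $\lambda_2=1$.
\end{example}

\begin{example}[A dense set of spaces of real type]
In each dimension, only countably many isometry classes satisfy the conditions of Theorem~\ref{thmA}. They are nevertheless dense among the spaces of real type. To see this, take a totally real number field of degree $n+1$, and let $\mu_0,\dots,\mu_n$ be the images of a unit under its embeddings into $\R$. By Dirichlet's unit theorem, the vectors $(l_i)=(\log|\mu_i|)$ form a lattice in the hyperplane $\sum l_i=0$. The linear map $(l_i)\mapsto(l_i-\frac12l_0)_{i=1}^n$ is an isomorphism from this hyperplane onto $\R^n$. So the directions of the images of the lattice vectors are dense. They remain dense after we discard those for which $l_0=0$, or for which the resulting $S$ is singular or scalar.
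\end{example}

\begin{example}[Quotients of Hopf type]
For constant $S$, the group $\R^2$ acts freely and properly on $X\setminus\ell$ by $(t,x,v)\mapsto(t+c,\e^sx,\e^{2s}v)$, and $\{t=0,\ \varrho=1\}\cong\S^n$ is a global cross-section. Every lattice in $\R^2$ therefore gives a compact quotient diffeomorphic to $\S^1\times\S^1\times\S^n$. The example in \cite[Section 4.3]{LT} corresponds to a rectangular lattice. If the lattice meets $\{c=0\}$ trivially, then the leaves are dense in the quotient. By Theorem~\ref{thmB}, the conformal group of each of these manifolds is compact and inessential, provided that $S$ is not scalar.
\end{example}

\end{document}
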